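# Law for the distance between successive earthquakes derived from aftershock triggering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the distance between successive earthquakes is derived from the space-time epidemic-type aftershock sequence model near criticality. In a large cell it is proved to approach a scaling form independent of the magnitude threshold. For scaled waiting times up to any fixed bound, short distances follow a power law with exponent $\delta=1-[\alpha/(2-p)-b]/\gamma$, where $b$, $p$, $\alpha$ and $\gamma$ are the Gutenberg-Richter, Omori, productivity and aftershock-zone exponents. The amplitude is also obtained, and the cut-off index of the $q$-exponential law is shown to be fixed by the shape of the region.

## 1. Introduction

Much of statistical seismology rests on four empirical laws. The frequency of shocks above magnitude $m$ falls as $10^{-bm}$, the rate of direct aftershocks decays as $t^{-p}$, their number grows as $10^{\alpha m}$, and the length of their zone grows as $10^{\gamma m}$. The epidemic-type aftershock sequence (ETAS) model combines the four [*Ogata*, 1998]. When a further regularity is found, one may ask whether it follows from them.

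*Abe and Suzuki* [2003] fitted the distances between successive earthquakes in California and Japan by the $q$-exponential law $P(>r)=[1-(1-q)r/r_0]^{1/(1-q)}$, with $q=0.75$–$0.77$. They also suggested the duality $q_s+q_t\approx2$ between the indices for distances and waiting times. *Davidsen and Paczuski* [2005] divided southern California into cells of size $L$ and found a different law. The density of the distance scales with $L$, does not depend on the magnitude threshold, and decays as $r^{-\delta}$ with $\delta\approx0.6$. Distances and waiting times are nearly independent. They proposed that $\delta$ may be a new, independent exponent, and that the law contradicts aftershock-zone scaling. *Werner and Sornette* [2007] questioned its robustness and reproduced the histogram numerically with a triggering model that obeys zone scaling. Later catalog studies separated a regime of short, correlated jumps from one of long, uncorrelated jumps [*Corral*, 2006; *Batac and Kantz*, 2014].

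Theory has concentrated on waiting times [*Molchan*, 2005; *Saichev and Sornette*, 2007] and on the mean aftershock rate, which *Helmstetter and Sornette* [2002] described by a continuous-time random walk. Limit theorems are also known for coarse-grained counts in related branching models [*Kaj and Sagitov*, 1998; *Gao et al.*, 2026; *Talarczyk*, 2026], but such counts do not locate the next event. To our knowledge, neither the scaling law for the distances nor its exponent has been derived from the ETAS model.

Here we derive both, including all generations of aftershocks and triggering by events below the threshold or outside the cell. We use the generating-function method, as Saichev and Sornette do, together with the backward tree of *Kallenberg* [1977].

## 2. Triggering Model and Scaling Distribution

This section defines the model and states the results.

An event has a time $t$, a position $x\in\mathbb R^d$ and a magnitude $m\ge m_0$. We call $s=10^{\alpha(m-m_0)}$ its size, and put

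$$\theta=p-1,\qquad \beta=b/\alpha-1,\qquad h=\gamma/\alpha,\qquad \kappa=\beta/(1+\beta).$$

Sizes are independent, with $P(s>y)=y^{-1-\beta}$ for $y\ge1$ and mean $1/\kappa$. The conditional rate is

$$\mu(t,x)=\nu+\sum_{t_i<t}n\kappa s_i\,g(t-t_i)\,f_{s_i}(x-x_i),\tag{1}$$

$$g(t)=\theta c^\theta(t+c)^{-1-\theta},\qquad f_s(x)=s^{-hd}f(x/s^h).$$

Here $\nu>0$ is the background rate and $n<1$ is the branching ratio. The time unit is chosen so that $\Gamma(1-\theta)c^\theta=1$. The stationary process is a Poisson superposition of independent families [*Hawkes and Oakes*, 1974], with mean rate $\rho=\nu/(1-n)$ per unit volume.

Four derived exponents will appear:

$$\zeta=\frac{\theta}{1-\theta},\qquad \sigma=\frac\beta h,\qquad D=\frac{1-\beta/\zeta}{h},\qquad \eta=\zeta D=\frac1\gamma\Big(\frac{\alpha}{2-p}-b\Big).\tag{2}$$

We assume

$$1<p<3/2,\qquad (2-p)b<\alpha<b,\qquad \sigma<1,\qquad D<d.\tag{3}$$

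Thus $0<\beta<\zeta<1$, and $\chi=1-(1-\theta)(1+\beta)$ is positive. The last condition holds whenever $\alpha\le\gamma d$. The probability density $f$ is bounded and even, with a finite moment of some order $\sigma'\in(\sigma,1]$. The letters $Z,Z',Z_j$ denote independent samples from $f$.

The catalog records events with $s\ge s_c$, which form a fraction $\epsilon=s_c^{-1-\beta}$ of all events. The cell is $L\Omega$, where $\Omega$ is bounded, open and convex. Let $R$ and $\tau$ be the distance and time from a typical recorded event in the cell to the next one there. By ergodicity, their law is the histogram of a long catalog. The typical event is uniformly placed, so it sees the cell as $L\Omega'$, where $\Omega'=\Omega-U$ and $U$ is an independent uniform point of $\Omega$.

We measure generations, sizes, ages and waiting times in the respective units

$$N=L^\sigma,\qquad S=L^{1/h},\qquad t_L=N^{1/\theta},\qquad \tau_L=1/(\epsilon L^D).$$

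They satisfy $S^\beta=N$ and $SN/t_L=L^D$. We consider any limit in which

$$s_c^h/L\to0,\qquad (1-n)L^\sigma\to k,\qquad \rho L^{d-D}\to\omega,\qquad 0\le k,\omega<\infty.\tag{4}$$

The first condition says only that the cell is much larger than the aftershock zone of a threshold event.

The limit is built on a line of ancestors. Let $(u_j,s_j)$ be a Poisson process on $(0,\infty)^2$ with intensity $du\,\beta s^{-1-\beta}ds$, and let $X(u)=\sum_{u_j\le u}s_j^hZ_j$, a stable process of index $\sigma$. Let $T(u)$ be an independent stable subordinator with $Ee^{-zT(u)}=e^{-uz^\theta}$ and density $p_u(t)$. Recall that $\int_0^\infty p_u(t)\,du=t^{\theta-1}/\Gamma(\theta)$. With $\Phi(y)=e^{-y}-1+y$, define

$$G_t(dx)=\int_0^\infty e^{-ku}p_u(t)\,P(X(u)\in dx)\,du,\qquad \Psi(w)=(1+\beta)\int_0^\infty\Phi(\kappa s\,f_s*w)\frac{ds}{s^{2+\beta}}.$$

For continuous $\varphi\ge0$ of compact support, let $v_\varphi$ be the nonnegative solution of

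$$v(t)=G_t*\varphi-\int_0^tG_{t-t'}*\Psi(v(t'))\,dt',\tag{5}$$

where $*$ is spatial convolution. The present activity descending from an ancestor of age $t$, position $x$ and size $s$ is the random measure $\Lambda_{t,x,s}$ defined by

$$Ee^{-\Lambda_{t,x,s}(\varphi)}=\exp[-\kappa s\,(f_s*v_\varphi(t))(x)].\tag{6}$$

Given the line of ancestors, take independent measures $\Lambda_j=\Lambda_{T(u_j),X(u_j),s_j}$. Put $\Lambda^0=\sum_{u_j<u_*}\Lambda_j$, where $u_*$ is independent and exponential with rate $k$ (infinite if $k=0$). Other families contribute an independent measure $\Lambda^1$ with

$$Ee^{-\Lambda^1(\varphi)}=\exp\Big[-\omega\int dy\,\varphi(y)\int_0^1d\xi\,Ee^{-\xi\Lambda^0(\varphi(y+\cdot))}\Big].\tag{7}$$

Write $\Lambda=\Lambda^0+\Lambda^1$, and let $B_r$ be the open ball of radius $r$ about the origin. We shall prove that these objects exist and that the following three statements hold.

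**(A)** *In the limit (4), for $r>0$ and $0<K\le\infty$,*

$$P(R\le rL,\ \tau\le K\tau_L)\to F(r,K)=E\Big[\frac{\Lambda(B_r\cap\Omega')}{\Lambda(\Omega')}\big(1-e^{-K\Lambda(\Omega')}\big)\Big].\tag{8}$$

The function $F$ does not involve the threshold. Taking $k=\omega=0$, a single function describes all cells with $s_c^h\ll L\ll\min\{(1-n)^{-1/\sigma},\rho^{-1/(d-D)}\}$.

**(B)** *Let $\tau_*$ have the limit law of $\tau/\tau_L$. For every finite $K$, as $r\to0$,*

$$F(r,K)\sim A\,E[\min(\tau_*,K)^\zeta]\;r^{\eta},\tag{9}$$

$$A=\frac{\beta\,\Gamma(1-\zeta)}{(\zeta-\beta)\,\Gamma(1+\theta)}\Big(\frac{\kappa}{\Gamma(\theta)}\Big)^{\zeta}E|Z-Z'|^{-\eta}.$$

*If $k>0$, $\omega>0$ and $p>b/\alpha$, this also holds for $K=\infty$, with a finite amplitude.*

**(C)** *Fix $L$, $n$, $\nu$ and $s_c$, and suppose that $\ln f$ is Lipschitz, as it is for the usual kernel, a power of $1+|x|^2$. Let $r_{\max}$ be the diameter of $\Omega$. Near $r_{\max}$, $P(R>rL)$ lies between positive multiples of $(r_{\max}-r)^{2d}$ for a rectangular box, and of $(r_{\max}-r)^{(d+3)/2}$ for a ball.*

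The exponent in (9) has a simple heuristic reading. Counting all generations, a shock of size $s$ produces a rate proportional to $st^{-(2-p)}$. It therefore dominates the cell for about $s^{1/(2-p)}$ events, each a jump of length about $s^h$. Weighting by the frequency $s^{-b/\alpha}$ gives $r^\eta$.

## 3. Distribution in Large Cells

In this section we prove (A). Constants $C$ may depend on the test function but not on $L$, and $\|\cdot\|$ is the supremum norm.

*The family of a typical event.* Generation $j$ has mean rate $\nu n^j$, so a typical event has at least $j$ ancestors with probability $n^j$. Apply the Mecke formula for Poisson processes [*Last and Penrose*, 2017] to each generation in turn. It shows that the backward steps are independent. Each has a lag with density $g$, an ancestor with the size-biased density $\beta s^{-1-\beta}$ on $s\ge1$, and a displacement $s^hZ$. The event and each ancestor have, in addition, ordinary independent progeny. The other families form an independent copy of the whole process.

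Let $T_i$, $X_i$ and $s_i$ be the age, position and size of ancestor $i$, in the units $t_L$, $L$ and $S$. The points $(i/N,s_i,Z_i)$ converge to $(u_j,s_j,Z_j)$. The displacements with $i\le uN$ and $s_i<s_0$ have a sum whose moment of order $\sigma'$ is at most $Cus_0^{h\sigma'-\beta}$, which vanishes with $s_0$. Hence the positions converge jointly to $X$. Independently, the ages converge to $T$, and the scaled number of ancestors converges to $u_*$.

Both before and after the limit, the mean measure of the pairs (age, size) is at most $Ct^{\theta-1}dt\,s^{-1-\beta}ds$. Before the limit this follows from the renewal bound in the next paragraph. Put $Y_r(t,s)=st^{\theta-1}\min\{1,(r/s^h)^d\}$. Since $\theta<1/2$, we have $\int_0^\infty\min(1,yt^{\theta-1})\,t^{\theta-1}dt=Cy^\zeta$. Therefore

$$\iint\min(1,Y_r)\,t^{\theta-1}dt\,\frac{ds}{s^{1+\beta}}=C\int_0^\infty s^{\zeta-\beta-1}\min\{1,(r/s^h)^{d\zeta}\}\,ds=C'r^\eta.\tag{10}$$

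The integral converges at zero because $\beta<\zeta$, and at infinity because $D<d$.

*The mean propagator.* The density $g$ has a decreasing failure rate, so its renewal function is concave [*Brown*, 1980]. Karamata's theorem and the monotone density theorem then give $\sum_{j\ge1}g^{*j}(t)\sim t^{\theta-1}/\Gamma(\theta)$, and the bound $Ct^{\theta-1}$ for all $t>0$. Define

$$G^L_t(dx)=\frac{t_L}{N}\sum_{j\ge1}n^{j-1}g^{*j}(t_Lt)\,P(X_{j-1}\in dx),$$

with the walk $X_j$ continued indefinitely. Its mass is at most $Ct^{\theta-1}$.

Let $\hat t\to t>0$. Normalized sums of variables with a bounded density in a stable domain of attraction have uniformly convergent densities [*Ibragimov and Linnik*, 1971]. Thus $t_Lg^{*\lceil uN\rceil}(t_L\hat t)\to p_u(t)$ for every $u>0$. The integrals over $u$ also converge, by the renewal asymptotics, so Scheffé's lemma gives convergence in $L^1(du)$. Hence

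$$G^L_{\hat t}\to G_t\quad\text{weakly}.\tag{11}$$

In particular, $\|(G^L_{\hat t}-G_t)*\phi\|\to0$ uniformly over any bounded, uniformly equicontinuous family of functions $\phi$.

*Marked descendants.* Let $\lambda$ denote time in the unit $\tau_L$. Take a continuous function $a(\lambda,x)\in[0,1)$ with compact support in $|\lambda|\le M$, and put $\varphi=\int a\,d\lambda$. Mark each recorded event independently with probability $a$. The probability that no event is marked is the generating functional $E\prod(1-a)$. By (4),

$$\Delta=\tau_L/t_L=1/(\epsilon SN)=(s_c/S)^{1+\beta}\to0.$$

Count ages backward from $\lambda=M$, so that marked events have ages in $[0,2M\Delta]$.

Let $w(t,x)/S$ be the probability that a child placed at $x$, whose parent has age $t$, is marked or has a marked descendant. An event of scaled size $s$ then has no marked descendant with probability $e^{-y_s}$, where $y_s=n\kappa s\,f_s*w$. For an event of random size, the probability that it or a descendant is marked is therefore

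$$E_s[y_s]+\epsilon a\,E_s[e^{-y_s}\mid\text{recorded}]-E_s[\Phi(y_s)].$$

Averaging over the Omori lag gives back $w/S$. Iterating the linear term, which is allowed because $n<1$, yields the exact equation

$$w(t)=\int_0^tG^L_{t-t'}*[I^L(t')-\Psi^L(w(t'))]\,dt'.\tag{12}$$

Here $I^L=\Delta^{-1}a\,E_s[e^{-y_s}\mid\text{recorded}]$, and $\Psi^L$ is $\Psi$ with $\kappa$ replaced by $n\kappa$ and with lower limit $1/S$. Dropping $\Psi^L\ge0$ gives

$$\|w(t)\|+\|w(t)\|_{L^1}\le C\max(t,\Delta)^{\theta-1}.\tag{13}$$

A recorded event has mean scaled size $\Delta^{1/(1+\beta)}/\kappa$, so

$$E_s[y_s\mid\text{recorded}]\le C\Delta^{\chi/(1+\beta)}\to0.\tag{14}$$

By (11) and (14), the source term of (12) tends uniformly to $G_t*\varphi$.

*Convergence of the equation.* Since $0\le\Phi'(y)\le\min(1,y)$ and $0<\beta<1$,

$$\|\Psi^L(w)-\Psi^L(w')\|\le C\max(\|w\|,\|w'\|)^\beta\,\|w-w'\|.\tag{15}$$

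For bounded $\|w\|$, the same inequality for $\Phi'$ shows that $\Psi^L(w)\to\Psi(w)$ uniformly. It also shows that a translation by $z$ changes $\Psi^L(w)$ by at most

$$C\int_0^\infty\min(1,s)\,\|f_s(\cdot+z)-f_s\|_{L^1}\,s^{-1-\beta}ds,$$

which vanishes as $z\to0$. So (11) applies to these functions.

Let $e(t)$ be the upper limit of $\|w^L(t)-w^{L'}(t)\|$ as $L,L'\to\infty$ along the sequence. The nonlinear integrand in (12) is bounded by the integrable function $C(t-t')^{\theta-1}t'^{\chi-1}$. Fatou's lemma and (15) give

$$e(t)\le C\int_0^t(t-t')^{\theta-1}\,t'^{-\beta(1-\theta)}\,e(t')\,dt'.$$

Starting from (13), iteration gives $e(t)\le C_jt^{\theta-1+j\chi}$ with $C_{j+1}/C_j=C\,\mathrm B(\theta,(j+1)\chi)$, where $\mathrm B$ is the beta function. This ratio tends to zero, so $e=0$.

Hence $w$ converges to a solution of (5). The same iteration proves uniqueness and Lipschitz dependence on $\varphi$. Inserting the convergence back into (12) shows that $\|w(\hat t)-v_\varphi(t)\|\to0$ whenever $\hat t\to t>0$, and that $v_\varphi$ is continuous.

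*Existence of the random measures.* Suppose that the generating functionals of some point processes in $(\lambda,x)$ tend to a functional $\mathcal L(\varphi)$ that is continuous under uniform convergence with fixed support. By the continuity theorem for Laplace functionals [*Kallenberg*, 2017], the processes converge in law to a process $\Pi$.

Choose $a=1-\exp[-\psi(\lambda/M)\varphi(x)/M]$, where $\psi$ is a continuous probability density supported in $[-1,1]$. Then $\int a\,d\lambda\to\varphi$ as $M\to\infty$. So $\mathcal L$ is the limit of the Laplace functionals of the measures $M^{-1}\int\psi(\lambda/M)\,\Pi(d\lambda,\cdot)$, and is itself the Laplace functional of a random measure. Comparing functionals, $\Pi$ is a Poisson process given this measure, with intensity $d\lambda$ times the measure.

Applied to the descendants of one ancestor, this argument constructs $\Lambda_{t,x,s}$. Equation (5) gives $0\le G_t*\varphi-v_\varphi(t)\le C\|\varphi\|^{1+\beta}t^{\theta-1+\chi}$. Hence

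$$E\Lambda_{t,x,s}(\varphi)=\kappa s\,(f_s*G_t*\varphi)(x),\qquad E\Lambda_{t,x,s}(B_r)\le CY_r(t,s).\tag{16}$$

By monotone approximation, for every bounded open set $O$ and every $z>0$,

$$0\le zE\Lambda_{t,x,s}(O)+\ln Ee^{-z\Lambda_{t,x,s}(O)}\le Cz^{1+\beta}s\,t^{\theta-1+\chi}.\tag{17}$$

Equations (10) and (16) show that $\Lambda^0$ is locally finite.

*The whole catalog.* By (14), the typical event has no marked descendant with probability tending to one. The mean number of its ancestors that are themselves marked is at most $C\tau_L^\theta s_c^{-\beta}=C\Delta^{\chi/(1+\beta)}$. The probability that none of its relatives is marked is therefore

$$E\exp\Big[-\sum_in\kappa s_i\,(f_{s_i}*w(T_i+M\Delta))(X_i)\Big]+o(1).$$

By (13), term $i$ is at most $CY_1(T_i,s_i)$. By (10), the terms with $T_i>J$ or $s_i<1/J$ have a uniformly small effect for large $J$. The remaining terms are tight in number and converge jointly. The probability thus tends to $Ee^{-\Lambda^0(\varphi)}$.

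The number of other families containing a mark is Poisson. For a family whose events have marking probabilities $a_i$,

$$1-\prod_i(1-a_i)=\sum_ia_i\int_0^1\prod_{l\ne i}(1-\xi a_l)\,d\xi.$$

Sum this over all families and take the mean. Recorded events have intensity $\rho\epsilon\tau_LL^d\to\omega$ in $(\lambda,x)$. The mean of the product, seen from event $i$, is the probability just computed, with $\xi a$ in place of $a$. Bounded convergence gives (7).

The catalog seen from a typical event therefore converges to a Poisson process with random intensity $d\lambda\,\Lambda(dx)$.

*The next event.* We need $\Lambda(\Omega')>0$ almost surely. The integral of $T^{-\theta}$ over $[u,2u]$ is positive and has a law independent of $u$. It cannot tend to zero with positive probability as $u\to0$, so $\int_0^{u}T^{-\theta}du'=\infty$ almost surely. Given $T$, this is the Poisson mean of the number of ancestors with $u_j\le u$ and $s_j\ge T(u_j)^{\theta/\beta}$. Hence infinitely many such ancestors exist, with ages, positions and sizes tending to zero.

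For these ancestors, (16) eventually gives $E\Lambda_j(\Omega')\ge c_1s_jt^{\theta-1}$, where $t=T(u_j)$ and $c_1>0$. Take $z=c_2t^{-\chi/\beta}$ in (17), with $c_2$ small. Then $Ee^{-z\Lambda_j(\Omega')}\le e^{-c_1c_2/2}$. So each $\Lambda_j$ charges $\Omega'$ with probability bounded below, and conditional independence gives $\Lambda(\Omega')>0$.

The mean measures of $\Lambda^1$ and of each $\Lambda_j$ have densities, so $\Lambda$ charges neither $\partial\Omega'$ nor $\partial B_r$. The first point in $(0,\infty)\times\Omega'$ is thus almost surely a continuous function of the limiting configuration. Given $\Lambda$ and $U$, its time is exponential with rate $\Lambda(\Omega')$, and its position is independent with law $\Lambda/\Lambda(\Omega')$ on $\Omega'$. This proves (A).

## 4. Distribution at Short Distances

We now prove (B), beginning with finite $K$. Put $H(y)=\int_0^Ke^{-\lambda y}d\lambda$ and $O=B_r\cap\Omega'$, so that $F=E[\Lambda(O)H(\Lambda(\Omega'))]$. The measure $\Lambda^1$ has mean $\omega\,dx$. Its share of $\Lambda(O)$ contributes at most $K\omega|B_r|=o(r^\eta)$, since $\eta<d$. By the Mecke formula, the rest equals

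$$\int_0^\infty du\int_0^\infty\frac{\beta\,ds}{s^{1+\beta}}\;E\Big[1_{u<u_*}\,\hat\Lambda(O)\,H\big(\hat\Lambda(\Omega')+\tilde\Lambda(\Omega')\big)\Big].\tag{18}$$

Here $\hat\Lambda=\Lambda_{T(u),X(u)+s^hZ,s}$ comes from an ancestor inserted at $u$. The measure $\tilde\Lambda$ is $\Lambda$ with the ancestors beyond $u$ displaced by $s^hZ$.

Substitute $s=r^{1/h}s'$ and $u=r^{\zeta/h}u'$. This extracts the factor $r^\eta$, and the variable

$$y=\kappa s\,T(u)^{\theta-1}/\Gamma(\theta)$$

then has a law independent of $r$. The quantity in brackets in (18) is at most $\min(1,K\hat\Lambda(B_r))$. By Jensen's inequality and (16), its mean is at most $CE\min(1,Y_1(T(u'),s'))$, which is integrable by (10). We may therefore let $r\to0$ at fixed $u'$ and $s'$.

Consider first $\hat\Lambda$. The right side of (17) is of order $yT(u)^\chi\to0$, so $\hat\Lambda(O)$ and $\hat\Lambda(\Omega')$ differ from their conditional means by terms vanishing in probability. Both $X(u)$ and the width of $G_{T(u)}$ are of order $u^{1/\sigma}\propto r^{\zeta/\beta}=o(r)$. The mass of $G_t$ is asymptotic to $t^{\theta-1}/\Gamma(\theta)$ as $t\to0$. So (16) gives, in probability,

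$$\hat\Lambda(\Omega')-y\to0,\qquad \hat\Lambda(O)-y\,P(s'^h|Z-Z'|<1\mid Z)\to0.$$

Consider next $\tilde\Lambda$. The ancestors before $u$ contribute the tail of a convergent series, which vanishes. Given everything up to $u$, the later ancestors form a fresh line, started at an age and a position that tend to zero. Their Laplace functional is continuous in the starting point, because $v_\varphi$ is continuous and the exponents in (6) are bounded by the almost surely summable terms $CY_1$. Hence $\tilde\Lambda(\Omega')$ converges in law to $\Lambda(\Omega')$ and becomes independent of $(y,Z)$.

Finally,

$$\int_0^\infty P(y>y_0)\,du'=\frac1{\Gamma(1+\theta)}\Big(\frac{\kappa s'}{\Gamma(\theta)y_0}\Big)^\zeta,\qquad Ee^{-\lambda\Lambda(\Omega')}=P(\tau_*>\lambda).$$

The limit of $r^{-\eta}F(r,K)$ is therefore $(\kappa/\Gamma(\theta))^\zeta/\Gamma(1+\theta)$ times the product of

$$\int_0^\infty\beta s'^{\,\zeta-\beta-1}P(s'^h|Z-Z'|<1)\,ds'=\frac{\beta}{\zeta-\beta}\,E|Z-Z'|^{-\eta}$$

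and

$$\int_0^Kd\lambda\,P(\tau_*>\lambda)\int_0^\infty\zeta y^{-\zeta}e^{-\lambda y}dy=\Gamma(1-\zeta)\,E[\min(\tau_*,K)^\zeta].$$

The first factor is finite because $f$ is bounded and $\eta<d$. This proves (9).

To remove the bound on the waiting time, assume $k,\omega>0$ and $p>b/\alpha$. The last condition is equivalent to $\sigma<D$. It also appears, through a scaling argument, as the threshold for stationarity of the critical temporal model [*Sornette*, 2026].

Given the line of ancestors, on the event $u_*<u$ the mean total mass of $\Lambda^0$ is at most $C\sum_{u_j\le u}s_jT(u_j)^{\theta-1}$. This sum is finite, by (10) and because only finitely many of its terms have $s_j>1$. In law it scales as $u^{D/\sigma}$. Taking $u=\lambda^{-\sigma/D}$ and using Jensen's inequality, we find for $\lambda\ge1$

$$Ee^{-\lambda\Lambda^0(\Omega')}\ge c_3P(u_*<u)\ge c_4\lambda^{-\sigma/D}.$$

Equation (7) then gives, for $\lambda\ge2$,

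$$V(\lambda)=Ee^{-\lambda\Lambda^1(\Omega)}\le\exp(-c_5\lambda^{1-\sigma/D}),\qquad c_5>0.\tag{19}$$

Since $\Lambda^1$ is translation invariant, $P(\tau_*>\lambda)\le V(\lambda)$, and so $E\tau_*^\zeta<\infty$.

Adding $z1_O$ to $\varphi$ lowers the logarithm of (7) by at most $z\omega|O|$. Differentiating at $z=0$ gives $E[\Lambda^1(O)e^{-\lambda\Lambda^1(\Omega')}]\le\omega|B_r|V(\lambda)$. Split the integral over $\lambda>K$ into unit intervals and use the independence of $\Lambda^0$ and $\Lambda^1$. For integer $K$, (10) and (16) give

$$F(r,\infty)-F(r,K)\le\sum_{i\ge K}\big[E\min(1,\Lambda^0(B_r))+\omega|B_r|\big]V(i)\le Cr^\eta\sum_{i\ge K}V(i).$$

By (19) the last sum vanishes as $K\to\infty$. This completes the proof of (B).

## 5. Distribution near the Cut-off

For comparison with the $q$-exponential law, we turn to the longest jumps and prove (C).

Since $s\ge1$, every $\ln f_s$ in (1) has Lipschitz constant at most that of $\ln f$, and so does $\ln\mu(t,\cdot)$. The ratio of the rates at any two points of the cell is thus bounded by a constant, whatever the history.

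Let $\pi(x)$ be the fraction of the cell lying farther than $rL$ from $x$, and let $x_-(t)$ be the last recorded position in the cell before $t$. The mean rate of jumps longer than $rL$ is within constant factors of

$$E\Big[\pi(x_-(t))\,\epsilon\int_{L\Omega}\mu(t,x)\,dx\Big].$$

This is the mean per unit time of the sum of $\pi$ over the predecessors of recorded events. Each event is a predecessor exactly once, and typical positions are uniform. Hence $P(R>rL)$ is within constant factors of $P(|U-U'|>r)$, where $U$ and $U'$ are independent and uniform in $\Omega$.

Put $z=r_{\max}-r$. In a box, the two points must lie within a distance of order $z$ of opposite corners, which gives $z^{2d}$. In a ball, both depths below the surface are of order $z$, and the $d-1$ angular deviations from the antipode are of order $z^{1/2}$. This gives $z^{(d+3)/2}$ and proves (C).

The $q$-exponential vanishes as $z^{1/(1-q)}$. It can describe the cut-off only with $q=3/4$ in a rectangle, $q=5/6$ in a three-dimensional box, and $q=3/5$ in a disk. Moreover, the background alone forces $P(\tau>t)\le\exp(-\epsilon\nu|L\Omega|t)$, which excludes an exact waiting-time law with $q_t>1$. The duality $q_s+q_t=2$ is therefore not an exact property of the model.

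The value $3/4$ is close to the indices fitted by *Abe and Suzuki* [2003]. Their fitted cut-offs, about 790 km and 2350 km, are shorter than the diagonals of their regions, so we do not claim that (C) explains those fits.

## 6. Conclusions

In the nearly critical ETAS model, the four classical laws imply finite-size scaling of the distances, independence of the threshold, and a power law at short distances. Since (9) is a product, short jumps are also asymptotically independent of the waiting time. Writing the cumulative law as $r^{1-\delta}$, we have

$$\delta=1-\frac1\gamma\Big(\frac{\alpha}{2-p}-b\Big).$$

Within the model, $\delta$ is thus not an independent exponent, and the power law is produced by aftershock-zone scaling. With $b=0.95$ and $\gamma=0.5$, the values quoted by *Davidsen and Paczuski* [2005], $\delta\approx0.6$ corresponds for example to $(\alpha,p)=(0.8,1.30)$ or $(0.9,1.22)$. Both pairs satisfy (3) for $d=2$, as well as $p>b/\alpha$. A $q$-exponential has a finite density at zero distance, so it cannot be the limit law when $\delta>0$. As $\omega\to\infty$, (7) shows that $\Lambda^1/\omega$ becomes uniform, and (8) crosses over to the distance between two independent points.

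These results have limits. Statements (A) and (B) are asymptotic and assume a uniform background and unbounded magnitudes. Convergence may be slow when $\alpha$ is close to $b$. If $k\omega=0$ or $p\le b/\alpha$, we have proved (9) only for finite $K$, which gives just a lower bound of order $r^\eta$ when arbitrarily long waits are included. We have not analyzed a catalog, and the relation for $\delta$ remains to be tested with independent estimates of the four exponents.
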